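\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\subd}{subd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
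\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\title[Sharper bounds on initial ideals]{Regular subdivisions, sharper bounds on initial ideals,\\ and the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balla, Corey, Makhlin and Schleis bound every initial ideal of a homogeneous ideal from below and from above, using two regular subdivisions of a point configuration. We tighten both bounds and find the optimal weight threshold below which all monomials lie in the radical of the initial ideal. We prove that their upper bound is exact up to radical if and only if the subdivision is compatible with the polytopes of all torus orbits, and that our lower bound is then exact up to radical as well. This extends the theorem of Sturmfels and Zhu on toric ideals as far as it holds. For the Pl\"ucker ideal the condition describes precisely the negative of the Dressian. For all Grassmannians we also determine where the original upper bound is exact, and where on the Dressian the original lower bound is exact.
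\end{abstract}

\maketitle

\section*{Introduction}

A weight vector $w\in\bR^E$ degenerates a homogeneous ideal $I\subset\bC[x_e]_{e\in E}$ to its initial ideal $\init_wI$. Gr\"obner bases compute this ideal for any given weight \cite{Stu}, but its components are usually hard to predict. Used as a height function on a point configuration $A=(a_e)_{e\in E}$, the same vector gives a much simpler object, the regular subdivision $\subd_wA$, see \cite{DRS}. This paper is about how much of an initial ideal can be read off from regular subdivisions.

Two cases have been studied in depth. If $I$ is the toric ideal of $A$, then the components of the zero set of $\init_wI$ are the toric varieties of the maximal cells of $\subd_{-w}A$. This is due to Sturmfels \cite[Chapter~8]{Stu} for triangulations and to Zhu \cite{Zhu} in general. See also \cite{KSZ}, and see \cite{BR,CCFL} for versions with toric complexes and with weights of higher rank. The second case is the Pl\"ucker ideal $I_{k,n}$. A weight in its tropicalization induces a matroid subdivision of the hypersimplex, that is, it lies in the Dressian $\Dr(k,n)$ \cite{Spe}. Corey \cite{Cor} embeds the very affine part of the corresponding degeneration into a limit of matroid strata.

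Balla, Corey, Makhlin and Schleis \cite{BCMS} found a common setting for these results. They attach a point configuration $A$ to every homogeneous ideal $I$, build ideals $I_w$ and $I^w$ from the subdivisions $\subd_wA$ and $\subd_{-w}A$, and prove that
\begin{equation}\label{eq:old}
I_w\subseteq\init_wI\subseteq I^w .
\end{equation}
They show that the weights at which either bound is exact form a subfan of the secondary fan or of its negative. In this language the theorem of Sturmfels and Zhu says that $I^w=\sqrt{\init_wI}$ for toric $I$. For Pl\"ucker ideals they prove that the lower bound is exact on $\Dr(2,n)$, and compute that it is exact on 30 of the 1035 maximal cones of $\Trop I_{3,6}$.

Our first result tightens \eqref{eq:old} on both sides. We define ideals $I_{[w]}$ and $I^{[w]}$ by subdividing all subconfigurations of $A$. We also use the \emph{supports} of $I$, which are the sets $\{e: z_e\ne0\}$ for points $z$ in the zero set of $I$. Write $A\mu=\sum\mu_ea_e$ and put
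\begin{equation}\label{eq:theta}
\theta_w(b)=\min_F\ \max\{w\cdot\mu:\ \mu\in\bR^F_{\ge0},\ A\mu=b\}.
\end{equation}
Here $F$ runs over the supports for which such a $\mu$ exists, and $\min\emptyset=+\infty$.

\begin{mainthm}[cf.\ Theorems~\ref{thm:bounds} and~\ref{thm:threshold}]\label{thm:A}
For every homogeneous ideal $I$ and every weight $w$,
\[I_w\subseteq I_{[w]}\subseteq\init_wI\subseteq I^{[w]}\subseteq I^w .\]
Moreover, $\sqrt{\init_wI}$ contains every monomial $x^u$ with $w\cdot u<\theta_w(Au)$. This threshold is optimal: on each ray of multidegrees where it is finite, it is attained by a monomial outside $\sqrt{I^{[w]}}$.
\end{mainthm}

The inclusions are easy once the ideals are defined. Their main use is to settle exactly when the conclusion of the theorem of Sturmfels and Zhu holds.

\begin{mainthm}[cf.\ Theorem~\ref{thm:criterion}]\label{thm:B}
For every homogeneous ideal $I$ and every weight $w$, the following are equivalent.
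\begin{enumerate}[label=(\alph*)]
\item $\init_wI$ and $I^w$ have the same radical.
\item $I_{[w]}$, $\init_wI$, $I^{[w]}$ and $I^w$ all have the same radical.
\item $\conv F\cap\conv\Delta=\conv(F\cap\Delta)$ for every support $F$ of $I$ and every cell $\Delta$ of $\subd_{-w}A$.
\end{enumerate}
\end{mainthm}

For prime $I$ we also find the multiplicities of the components (Proposition~\ref{prop:mult}). At generic weights, components and multiplicities are known to be determined by the tropical variety \cite[Theorem~2.2]{DFS}. Theorem~\ref{thm:B} is of a different kind. It uses only the supports, and for a non-toric variety its conditions hold only at special weights.

In \cite{BCMS} the upper bound comes from toric varieties and the lower bound from Grassmannians. Combining Theorem~\ref{thm:B} with the matroid intersection theorem of Edmonds, we find that the toric statement also holds for Grassmannians, and that it characterizes the Dressian. No realizability is required.

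\begin{mainthm}[cf.\ Theorem~\ref{thm:dressian}]\label{thm:C}
Let $I=I_{k,n}$. Then $I^w=\sqrt{\init_wI}$ if and only if $-w\in\Dr(k,n)$. In this case the components of the initial degeneration correspond to the maximal cells of the matroid subdivision $\subd_{-w}A$. Each of them has multiplicity one and is birational to $\Gr(k,n)$.
\end{mainthm}

The radical cannot be removed in general, and we determine when it can. For a set $G$ of size $2j$, a \emph{null design} is a function $f\colon\binom Gj\to\bC$ with $\sum_{Y\supset D}f(Y)=0$ for all $D\in\binom G{j-1}$.

\begin{mainthm}[cf.\ Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:D}
Let $I=I_{k,n}$.
\begin{enumerate}
\item We have $I^w\ne\init_wI$ if and only if there are disjoint sets $C,G\subset[n]$ with $|G|=2j\ge4$ and $|C|=k-j$, and a nonzero null design $f$ on $G$, such that no cell of $\subd_{-w}A$ contains both $C\cup Y$ and $C\cup(G\setminus Y)$ when $f(Y)\ne0$.
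\item Let $3\le k\le n-3$ and $w\in\Dr(k,n)$. Then $I_w=\init_wI$ if and only if, modulo the lineality space, $w$ is positive on the set $N$ of non-bases of a sparse paving matroid and zero elsewhere, and the variables indexed by $N$ form a regular sequence modulo $I$. Such a set $N$ has at most $n$ elements.
\end{enumerate}
\end{mainthm}

For $k\le3$ the first condition reduces to two excluded cells (Corollary~\ref{cor:rank3}). The second shows that $I_w$ is rarely exact on the Dressian. For instance, it fails at every split that does not cut off a single vertex, whereas $I_{[w]}$ is exact at all splits (Proposition~\ref{prop:splits}). We do not have a criterion like Theorem~\ref{thm:B} for the exactness of either lower bound alone, and we do not determine where $I_w$ is exact for Pl\"ucker ideals outside the Dressian.

\section{Subdivisions and multigraded ideals}

This section fixes notation and restates the bounds of \cite{BCMS} one multidegree at a time.

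\subsection{Subdivisions of subconfigurations}

Let $E$ be a finite set and $S=\bC[x_e]_{e\in E}$. Fix a proper homogeneous ideal $I\subset S$, with quotient $R=S/I$ and zero set $X\subset\bC^E$. The initial form $\init_wf$ is the sum of the terms of $f$ of least $w$-weight. Fix also a rational subspace $L\subset\bR^E$ containing $\one=(1,\dots,1)$, such that $I$ is homogeneous for every weight in $L$. In \cite{BCMS}, $L$ is the largest such subspace, but any choice will do here. The ideal $\init_wI$ depends only on $w+L$.

Let $a_e\in L^*$ be the restriction of the $e$th coordinate, and let $A=(a_e)_{e\in E}$. We grade $S$ by giving $x^u$ the \emph{multidegree} $Au=\sum u_ea_e$. Both $I$ and $\init_wI$ are multihomogeneous, and $\dim(\init_wI)_b=\dim I_b$ for all $b$. For $F\subseteq E$ we write $\conv F$ and $\cone F$ for the convex and the conical hull of the subconfiguration $A_F=(a_e)_{e\in F}$. We regard $\bR^F$ as a coordinate subspace of $\bR^E$.

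A \emph{cell} of the regular subdivision $\subd_wA_F$ is a set $\{e\in F:w'_e=0\}$, where $w'\in w+L$ is nonnegative on $F$. We allow the empty cell. The cones over the cells cover $\cone F$, see \cite[Chapter~2]{DRS}. We will often use the following form of complementary slackness.

\begin{lemma}\label{lem:slack}
Let $\Delta$ be a cell of $\subd_wA_F$, and let $\lambda\in\bR^F_{\ge0}$ and $\mu\in\bR^\Delta_{\ge0}$ satisfy $A\lambda=A\mu$. Then $w\cdot\lambda\ge w\cdot\mu$, with equality if and only if $\supp\lambda\subseteq\Delta$. If $\supp\lambda$ lies in some cell, then it lies in $\Delta$.
\end{lemma}
\begin{proof}
Adding an element of $L$ to $w$ does not change $w\cdot(\lambda-\mu)$. So we may assume that $w$ is zero on $\Delta$ and positive on $F\setminus\Delta$, and then the first claim is clear. If $\supp\lambda$ lies in a cell, the opposite inequality holds too.
\end{proof}

\subsection{The original bounds}

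For $F\subseteq E$ let $\bC[F]=\bC[x_e]_{e\in F}\subset S$. Let $\pi_F\colon\bC^E\to\bC^E$ replace the coordinates outside $F$ by zero, and let $\rho_F\colon S\to\bC[F]$ be given by $\rho_Ff=f\circ\pi_F$. Throughout the paper $\Theta=\subd_wA$ and $\Theta^*=\subd_{-w}A$. The ideals in \eqref{eq:old} are
\[I_w=\big\langle\rho_\Delta(I):\Delta\in\Theta\big\rangle,\qquad I^w=\bigcap_{\Delta\in\Theta^*}\rho_\Delta^{-1}(I).\]

Call a monomial \emph{$\Theta$-cellular} if its support lies in a cell of $\Theta$, and let $f_\Theta$ be the sum of the $\Theta$-cellular terms of $f$. Suppose that $f$ has multidegree $b$ and that $\Delta\in\Theta$. Lemma~\ref{lem:slack} gives
\begin{equation}\label{eq:cellular}
\rho_\Delta f=f_\Theta\ \text{ if }b\in\cone\Delta,\qquad \rho_\Delta f=0\ \text{ otherwise}.
\end{equation}
The same holds for $\Theta^*$. Hence the maximal cells suffice in both definitions, and we obtain the following description.

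\begin{proposition}\label{prop:old}
The ideal $I_w$ is generated by the $f_\Theta$, where $f$ runs over any multihomogeneous generating set of $I$. A multihomogeneous polynomial $f$ lies in $I^w$ if and only if $f_{\Theta^*}\in I$.
\end{proposition}

\section{Sharper bounds on the initial ideal}

In this section we prove Theorem~\ref{thm:A}. The new lower bound applies the construction of $I_w$ to all elimination ideals of $I$. The new upper bound applies the construction of $I^w$ to all coordinate sections.

\subsection{The two bounds}

We set
\begin{align*}
I_{[w]}&=\big\langle\rho_\Delta(I\cap\bC[F])\ :\ F\subseteq E,\ \Delta\in\subd_wA_F\big\rangle,\\
I^{[w]}&=\bigcap_{F\subseteq E}\ \bigcap_{\Delta\in\subd_{-w}A_F}\rho_\Delta^{-1}\big(\rho_F(I)\big).
\end{align*}
As in \cite[Section~3]{BCMS}, the inclusions follow by normalizing the weight along a cell.

\begin{theorem}\label{thm:bounds}
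We have $I_w\subseteq I_{[w]}\subseteq\init_wI\subseteq I^{[w]}\subseteq I^w$.
\end{theorem}
\begin{proof}
Taking $F=E$ gives the outer inclusions.

Let $\Delta\in\subd_wA_F$, and choose $w'\in w+L$ that is zero on $\Delta$ and positive on $F\setminus\Delta$. For $f\in I\cap\bC[F]$, the polynomial $\rho_\Delta f$ is either zero or $\init_{w'}f$. Thus $I_{[w]}\subseteq\init_wI$.

Now let $\Delta\in\subd_{-w}A_F$, and choose $w'\in w+L$ that is zero on $\Delta$ and negative on $F\setminus\Delta$. Let $f\in I$ with $\rho_\Delta(\init_{w'}f)\ne0$. Then the least $w'$-weight of a term of $f$ is zero. So every term of $f$ that lies in $\bC[F]$ lies in $\bC[\Delta]$, and $\rho_\Delta(\init_{w'}f)=\rho_Ff\in\rho_F(I)$. Thus $\init_wI\subseteq I^{[w]}$.
\end{proof}

The definition of $I^{[w]}$ has a geometric consequence:
\begin{equation}\label{eq:points}
\text{if $z\in X$ has support $F$ and $\Delta\in\subd_{-w}A_F$, then $I^{[w]}$ vanishes at $\pi_\Delta(z)$.}
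\end{equation}
Indeed, for $g\in I^{[w]}$ there is $f\in I$ with $\rho_\Delta g=\rho_Ff$, and then $g(\pi_\Delta(z))=f(z)=0$.

\begin{example}
Both improvements can be strict, even up to radical. In the two cases below the only possible subspace is $L=\bR\one$, so all points of $A$ coincide.

For $I=\langle x_1-x_2,\,x_2-x_3\rangle$ and $w_1<w_2<w_3$ we have $I_w=\langle x_1\rangle$. The set $F=\{2,3\}$ contributes $x_2$, so $I_{[w]}=\langle x_1,x_2\rangle=\init_wI$.

For the ideal $I=\langle x_1x_2(x_1-x_2)\rangle$ of \cite[Example~3.6]{BCMS} and $w_1<w_2$ we have $I^w=\langle x_1\rangle$. The set $F=\{1\}$ contributes $\langle x_2\rangle$, so $I^{[w]}=\langle x_1x_2\rangle=\sqrt{\init_wI}$.
\end{example}

\subsection{The weight threshold}

To pass from the supports of $I$ to elements of $I$ we use integral dependence. The argument is the one Hilbert gave for the null cone \cite{Hil}.

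\begin{lemma}\label{lem:integral}
Let $x^u$ be a monomial of multidegree $b\ne0$, and let $\cM$ be a set of monomials with multidegrees in $\bZ_{>0}b$. Suppose that $\cM$ meets $\bC[F]$ for every support $F$ of $I$ with $b\in\cone F$. Then $I$ contains a polynomial
\[x^{mu}+c_1x^{(m-1)u}+\dots+c_m,\qquad m\ge1,\]
in which $c_i$ has multidegree $ib$ and lies in the subalgebra generated by $\cM$.
\end{lemma}
\begin{proof}
By Gordan's lemma, the algebra $R'=\bigoplus_{i\ge0}R_{ib}$ is generated by finitely many nonconstant monomials. Let $g$ be one of them. If $z\in X$ and $g(z)\ne0$, then $b\in\cone(\supp z)$, so some element of $\cM$ is nonzero at $z$. By the Nullstellensatz a power of $g$ lies in $\cM R$. Comparing multidegrees, it lies in $\cM R'$. Hence $R'/\cM R'$ is finite-dimensional. By the graded Nakayama lemma, $R'$ is a finite module over the subalgebra generated by $\cM$. Take a monic equation for $x^u$ over this subalgebra, say of degree $m$, and keep its part of multidegree $mb$.
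\end{proof}

Recall the function $\theta_w$ from \eqref{eq:theta}. The inner maximum there is taken over a polytope, since $\one\in L$. By Lemma~\ref{lem:slack} it is attained exactly at those $\mu$ that are supported on a cell of $\subd_{-w}A_F$.

\begin{theorem}\label{thm:threshold}
Let $b\ne0$ be the multidegree of a monomial.
\begin{enumerate}
\item If $Au=b$ and $w\cdot u<\theta_w(b)$, then $x^u\in\sqrt{\init_wI}$.
\item If $\theta_w(b)$ is finite, there is a monomial $x^v\notin\sqrt{I^{[w]}}$ with $Av\in\bZ_{>0}b$ and $w\cdot v=\theta_w(Av)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be a support with $b\in\cone F$. Choose a cell $\Delta$ of $\subd_{-w}A_F$ whose cone contains $b$, and a rational $\mu\in\bR^\Delta_{\ge0}$ with $A\mu=b$. Clearing denominators gives a monomial $g_F\in\bC[\Delta]$ of some multidegree $ib$ with $i\ge1$. Its weight is at least $i\theta_w(b)$, with equality if $F$ attains the minimum in \eqref{eq:theta}. By \eqref{eq:points}, $g_F\notin\sqrt{I^{[w]}}$. This proves (2).

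For (1), apply Lemma~\ref{lem:integral} to the set of all $g_F$. Every monomial of $c_i$ has weight greater than $i(w\cdot u)$. So the resulting element of $I$ has initial form $x^{mu}$.
\end{proof}

\section{Exactness of the upper bound}

We now compare $I^w$ with $\init_wI$ at three levels: zero sets, multiplicities and ideals. Let $\fn$ be the ideal spanned by the monomials that are not $\Theta^*$-cellular.

\begin{proposition}\label{prop:gap}
We have $I^w=I_{[w]}+\fn=\init_wI+\fn$.
\end{proposition}
\begin{proof}
Clearly $\fn\subseteq I^w$. By Theorem~\ref{thm:bounds} it remains to show that a multihomogeneous $f\in I^w$ lies in $I_{[w]}+\fn$. We have $f-f_{\Theta^*}\in\fn$. By \eqref{eq:cellular} and Proposition~\ref{prop:old}, $f_{\Theta^*}\in I\cap\bC[\Delta]$ for some $\Delta\in\Theta^*$. Some vector in $w+L$ vanishes on $\Delta$, so $\Delta$ is a cell of $\subd_wA_\Delta$. Hence $I\cap\bC[\Delta]\subseteq I_{[w]}$.
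\end{proof}

\subsection{Exactness up to radical}

\begin{definition}
A set $F\subseteq E$ is \emph{compatible} with $\Theta^*$ if $\conv F\cap\conv\Delta=\conv(F\cap\Delta)$ for all $\Delta\in\Theta^*$.
\end{definition}

One may equally use cones in place of convex hulls. The next lemma connects non-cells of $\Theta^*$ with the subdivisions that define $I_{[w]}$.

\begin{lemma}\label{lem:separate}
Suppose that $N\subseteq E$ lies in no cell of $\Theta^*$. Then there are a nonzero $u\in\bZ^N_{\ge0}$ and a cell $\Delta\in\Theta^*$ such that $Au\in\cone\Delta$, the set $\Gamma=\supp u$ is disjoint from $\Delta$, and $\Gamma$ is a cell of $\subd_wA_{\Gamma\cup\Delta}$.
\end{lemma}
\begin{proof}
Maximize $w\cdot\mu-w\cdot\lambda$ over the rational polytope
\[\Big\{(\lambda,\mu)\in\bR^N_{\ge0}\times\bR^E_{\ge0}\ :\ A\lambda=A\mu,\ \sum_e\lambda_e=1\Big\}.\]
The maximum $\gamma$ is positive. To see this, take $\lambda$ with support $N$ and $\mu$ supported on a cell of $\Theta^*$, and apply Lemma~\ref{lem:slack} to $-w$.

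Let $(\lambda,\mu)$ be an optimal vertex. By linear programming duality there is $\ell\in L$ with $\ell_e-w_e\ge0$ for all $e\in E$ and $\ell_e-w_e\le\gamma$ for all $e\in N$. The first inequality is tight on $\supp\mu$ and the second on $\supp\lambda$. So $\Delta=\{e:\ell_e=w_e\}$ is a cell of $\Theta^*$ whose cone contains $A\lambda$. The vector $w-\ell+\gamma\one\in w+L$ equals $0$ on $\supp\lambda$ and $\gamma$ on $\Delta$. Any positive integral multiple $u$ of $\lambda$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\sqrt{I_{[w]}}=\sqrt{I^w}$.
\item $\sqrt{\init_wI}=\sqrt{I^w}$.
\item $\sqrt{I^{[w]}}=\sqrt{I^w}$.
\item Every support of $I$ is compatible with $\Theta^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:bounds} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

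Assume (iii). Since $\fn\subseteq I^w$, the support of every zero of $I^{[w]}$ lies in a cell of $\Theta^*$. Let $F$ be a support of $I$. By \eqref{eq:points}, every cell of $\subd_{-w}A_F$ lies in a cell of $\Theta^*$. Now let $\Delta\in\Theta^*$ and $b\in\cone F\cap\cone\Delta$. Write $b=A\lambda$ with $\lambda\ge0$ supported on a cell of $\subd_{-w}A_F$. Lemma~\ref{lem:slack} gives $\supp\lambda\subseteq\Delta$, so $b\in\cone(F\cap\Delta)$. This proves (iv).

Assume (iv). By Proposition~\ref{prop:gap} it suffices to show that $\prod_{e\in N}x_e\in\sqrt{I_{[w]}}$ whenever $N$ lies in no cell of $\Theta^*$. Take $u$, $\Gamma$ and $\Delta$ from Lemma~\ref{lem:separate}, and put $b=Au$. Let $\cM$ consist of all monomials in $\bC[\Delta]$ with multidegree in $\bZ_{>0}b$. If $F$ is a support with $b\in\cone F$, then $b\in\cone(F\cap\Delta)$ by (iv), so $\cM$ meets $\bC[F]$. Lemma~\ref{lem:integral} therefore gives
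\[f=x^{mu}+c_1x^{(m-1)u}+\dots+c_m\in I\cap\bC[\Gamma\cup\Delta],\]
where the $c_i\in\bC[\Delta]$ have no constant term. As $\Gamma\cap\Delta=\emptyset$, we have $\rho_\Gamma f=x^{mu}$. As $\Gamma$ is a cell of $\subd_wA_{\Gamma\cup\Delta}$, this monomial lies in $I_{[w]}$. Its support is contained in $N$, which proves (i).
\end{proof}

\begin{example}\label{ex:toric}
Let $I$ be the toric ideal of $A$. Its supports are the faces of $A$, and a face is compatible with every subdivision. The ideal $I^w$ is an intersection of primes. Hence $\sqrt{I_{[w]}}=\sqrt{\init_wI}=I^w$ for all $w$. The second equality is \cite[Theorem~3]{Zhu}. The first reflects the known fact that circuits determine toric initial ideals up to radical, cf.\ \cite{BJT}.

Conversely, let $I$ be a prime ideal that contains no variable. Suppose that (ii) holds for one $w$ such that $\Theta^*$ is a triangulation. Every cell has at most $\dim L$ elements, so $\dim X\le\dim L$. Thus $X$ is an orbit closure of the torus with cocharacter lattice $L\cap\bZ^E$, and $I$ is toric after rescaling the variables.
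\end{example}

\subsection{Multiplicities}

If $I$ is prime and $\Delta\in\Theta^*$, then $P_\Delta=\rho_\Delta^{-1}(I)$ is the prime ideal of the variety $X^\Delta=\overline{\pi_\Delta(X)}$. The next statement extends the volume formula for the multiplicities of toric initial ideals \cite[Chapter~8]{Stu}. It needs no compatibility.

\begin{proposition}\label{prop:mult}
Let $I$ be prime and $\Delta\in\Theta^*$. Then $P_\Delta$ is a minimal prime of $\init_wI$ if and only if $\pi_\Delta\colon X\to X^\Delta$ is generically finite. In this case the multiplicity of $\init_wI$ along $P_\Delta$ is the degree of this map.
\end{proposition}
\begin{proof}
We may assume that $w$ is zero on $\Delta$ and negative elsewhere. The weights of monomials then form a discrete set $0=t_0>t_1>\cdots$. Let $R_{(i)}\subseteq R$ be spanned by the monomials of weight at least $t_i$. Then $R_{(0)}$ is the coordinate ring of $X^\Delta$. The $R_{(i)}$ form an increasing exhaustive filtration of $R$ by $R_{(0)}$-modules, with associated graded ring $\bar R=S/\init_wI$. If $K$ is the fraction field of $R_{(0)}$, it follows that
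\[\dim_K\big(\bar R\otimes_{R_{(0)}}K\big)=\dim_K\big(R\otimes_{R_{(0)}}K\big).\]
The right side is finite exactly when $\pi_\Delta$ is generically finite, and then it is the degree.

The finitely generated $K$-algebra $\bar R\otimes K$ is graded by weight and has $K$ in weight zero. The prime $P_\Delta$ corresponds to the ideal spanned by the elements of negative weight. This ideal contains all minimal primes, as they are homogeneous. So $P_\Delta$ is minimal if and only if this ideal is nilpotent, that is, if and only if the left side is finite. In that case $\bar R\otimes K$ is the local ring of $\bar R$ at $P_\Delta$, and its length is its dimension over $K$.
\end{proof}

\subsection{Equality of ideals}

\begin{proposition}\label{prop:span}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $I^w=\init_wI$.
\item The $\Theta^*$-cellular monomials span $R$.
\item They span $R_b$ whenever $b$ is the multidegree of a minimal generator of $\fn$.
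\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:old}, the map $f\mapsto f_{\Theta^*}$ identifies $(S/I^w)_b$ with the span of the cellular monomials in $R_b$. Also $\dim(S/\init_wI)_b=\dim R_b$. So the two ideals agree in multidegree $b$ exactly when the cellular monomials span $R_b$. This gives (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). Under (iii) we get $\fn\subseteq\init_wI$, and Proposition~\ref{prop:gap} gives (i).
\end{proof}

\section{Grassmannians and the Dressian}

From now on $2\le k\le n-2$, $E=\binom{[n]}k$ and $I=I_{k,n}$. The configuration $A$ consists of the vertices of the hypersimplex $\Delta(k,n)$, and $\dim L=n$ \cite[Section~2]{BCMS}. We identify a matroid with its set of bases. The nonempty supports of $I$ are then the matroids realizable over $\bC$. Two elements of $E$ are \emph{adjacent} if they share exactly $k-1$ elements.

\subsection{Facts about matroids}

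We use the following known results.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} All nonempty cells of $\subd_vA$ are matroids if and only if, in each octahedral face of $\Delta(k,n)$, the least of the three sums $v_B+v_{B'}$ over the diagonals $\{B,B'\}$ is attained at least twice \cite[Proposition~2.2]{Spe}. These $v$ form the Dressian $\Dr(k,n)$.
\item\label{M2} The polytope of a matroid on $[n]$ with $c$ connected components has dimension $n-c$ and is the product of the polytopes of the components. Its edges join adjacent bases \cite{FS,GGMS}.
\item\label{M3} For matroids $M$ and $M'$ of equal rank on the same ground set, $\conv M\cap\conv M'=\conv(M\cap M')$. The largest size of a common independent set is the minimum of $\rk_M(Z)+\rk_{M'}(Z^c)$ over all subsets $Z$ \cite{Edm}.
\item\label{M4} If $M$ is connected and $i$ is an element, then $M\setminus i$ or $M/i$ is connected. This is due to Tutte, see \cite[Theorem~4.3.1]{Oxl}.
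\end{enumerate}

\subsection{Components of the degeneration}

The multiplicities will come from the following statement, in which any $n\ge1$ and $0\le k\le n$ are allowed.

\begin{proposition}\label{prop:birational}
Let $M$ be a connected matroid of rank $k$ on $[n]$. Let $z,z'\in\wedge^k\bC^n$ be decomposable, with all coordinates of $z$ nonzero. If $z_B=z'_B$ for all bases $B$ of $M$, then $z=z'$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$ there is only one coordinate. Let $n\ge2$, so that $M$ has no loops or coloops and $1\le k\le n-1$. The statement is invariant under duality, so by \ref{M4} we may assume that $M\setminus n$ is connected.

Write $z$ and $z'$ as the vectors of maximal minors of $k\times n$ matrices with columns $v_i$ and $v_i'$. By induction, the minors that avoid the last column agree. They are nonzero, so after acting by $\mathrm{SL}_k$ we have $v_i=v'_i$ for $i<n$. Suppose that $y=v_n-v'_n$ is nonzero. Let $Q$ be the matroid of rank $k-1$ on $[n-1]$ given by the images of the $v_i$ in $\bC^k/\bC y$. We claim that for all $Z\subseteq[n-1]$,
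\[\rk_Q(Z)+\rk_{M/n}([n-1]\setminus Z)\ge k-1.\]
This is clear for $Z=\emptyset$. Any $k$ of the $v_i$ are independent, so $\rk_Q(Z)\ge\min(|Z|,k)-1$. This settles the case $|Z|\ge k$. Let $1\le|Z|<k$. Since $M/n$ has no coloops, deleting $Z$ lowers its rank by at most $|Z|-1$. The sum is therefore at least $(|Z|-1)+(k-|Z|)=k-1$.

By \ref{M3}, $Q$ and $M/n$ have a common basis $D$. Then $D\cup\{n\}$ is a basis of $M$, but $z_{D\cup\{n\}}-z'_{D\cup\{n\}}=\det\big((v_i)_{i\in D},y\big)\ne0$. This contradiction shows that $y=0$.
\end{proof}

\begin{theorem}\label{thm:dressian}
We have $I^w=\sqrt{\init_wI}$ if and only if $-w\in\Dr(k,n)$. In this case the minimal primes of $\init_wI$ are the distinct ideals $P_M$, where $M$ runs over the maximal cells of $\Theta^*$. Each has multiplicity one, and each map $\pi_M\colon X\to X^M$ is birational.
\end{theorem}
\begin{proof}
The ideal $I^w$ is the intersection of the primes $P_M$, so it is radical. If $-w\in\Dr(k,n)$, then all nonempty cells and supports are matroids. By \ref{M3} every support is compatible with $\Theta^*$, and Theorem~\ref{thm:criterion} gives the equality.

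Conversely, assume the equality. Consider an octahedral face, and a cell $\Delta\in\Theta^*$ whose convex hull contains its center. The union $F$ of any two diagonals is a square. It is a realizable matroid, namely $U_{1,2}\oplus U_{1,2}$ with loops and coloops added. By Theorem~\ref{thm:criterion} the center lies in $\conv(F\cap\Delta)$, so $\Delta$ contains one of these two diagonals. Hence $\Delta$ contains at least two of the three diagonals. By Lemma~\ref{lem:slack} both minimize the sum of the values of $-w$. Now \ref{M1} gives $-w\in\Dr(k,n)$.

By \ref{M2} a maximal cell $M$ is a connected matroid. Proposition~\ref{prop:birational} shows that $\pi_M$ is injective on a dense open subset of $X$, hence birational onto $X^M$. By Proposition~\ref{prop:mult}, $P_M$ is a minimal prime of multiplicity one. These primes are distinct, since $P_M$ contains exactly the variables outside $M$.
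\end{proof}

\begin{remark}
The first paragraph of the proof applies to every proper multihomogeneous ideal $J\supseteq I_{k,n}$, with the same $A$. So for $-w\in\Dr(k,n)$ the ideals $J_{[w]}$, $\init_wJ$ and $J^w$ have the same radical. This covers all torus-invariant closed subschemes of $\Gr(k,n)$, such as Schubert, Richardson and positroid varieties.
\end{remark}

\section{Exactness of bounds for Grassmannians}

In this section we prove Theorem~\ref{thm:D}. For both bounds, exactness in degree two already forces the subdivision to be cut out by hyperplanes.

\subsection{Quadrics and walls}

The multidegrees $b$ of quadratic monomials correspond to pairs $(C,G)$ of disjoint subsets of $[n]$ with $|G|=2j$ and $|C|=k-j$. For $Y\in\binom Gj$ put $\bar Y=G\setminus Y$ and
\[m_Y=\sgn(Y,\bar Y)\,[C,Y]\,[C,\bar Y]\in S_b .\]
Here each set is listed in increasing order, $\sgn(Y,\bar Y)$ is the sign of the resulting permutation of $G$, and a bracket is the Pl\"ucker variable extended alternatingly to ordered lists. Up to sign the $m_Y$ are the monomials of multidegree $b$, and $m_{\bar Y}=(-1)^jm_Y$. If $j\le1$ there is only one monomial and $I_b=0$. For $j\ge2$ we have the Pl\"ucker relations
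\begin{equation}\label{eq:plucker}
\sum_{Y\supset D}m_Y\in I\qquad\text{for }D\in\tbinom G{j-1}.
\end{equation}
Counting standard monomials gives $\dim R_b=\binom{2j}j-\binom{2j}{j-1}$, see \cite[Section~4]{BV}. The next lemma is a classical description of a Specht module.

\begin{lemma}\label{lem:design}
For $j\ge2$, the map that sends $\phi\in R_b^*$ to the function $Y\mapsto\phi(m_Y)$ is an isomorphism onto the space of null designs on $G$. In particular, every null design satisfies $f(\bar Y)=(-1)^jf(Y)$.
\end{lemma}
\begin{proof}
The map is injective, and by \eqref{eq:plucker} its values are null designs. The inclusion matrix of $\binom G{j-1}$ against $\binom Gj$ has full rank \cite{Got}, so the two spaces have equal dimension.
\end{proof}

A \emph{cube} is a subset of $E$ of the form $\{C\cup\{i_1,i_2,i_3\}:i_t\in G_t\}$, where $C,G_1,G_2,G_3$ are disjoint and $|G_t|=2$. Suppose that a cube is a cell, and let $b$ correspond to $(C,G_1\cup G_2\cup G_3)$. By Lemma~\ref{lem:slack},
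\begin{equation}\label{eq:cube}
\text{$S_b$ contains exactly four cellular monomials, while $\dim R_b=\dim I_b=5$.}
\end{equation}

A \emph{wall} is a cell of codimension one whose convex hull meets the interior of $\Delta(k,n)$. Let $W_B$ denote the set of elements of $E$ adjacent to $B$. The subdivisions in the next lemma are those given by compatible splits in the sense of \cite{HJ,JS}. We prove the facts that we need.

\begin{lemma}\label{lem:walls}
Consider a regular matroid subdivision of $\Delta(k,n)$ in which no cell is a cube.
\begin{enumerate}
\item Every wall has the form $\{B:|B\cap U|=p\}$ for some $U\subset[n]$, where $p$, $q=|U|-p$, $r=k-p$ and $s=n-|U|-r$ are positive. The maximal cells correspond to the regions into which the hyperplanes of the walls cut $\Delta(k,n)$.
\item A subset of $E$ lies in a cell if and only if no two of its elements are strictly separated by one of these hyperplanes.
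\item Suppose that $k\ge3$ and that the walls are the sets $W_B$ for $B$ in some $N\subseteq E$. Then the maximal cells are $E\setminus N$ and the pyramids $W_B\cup\{B\}$ with $B\in N$. No two elements of $N$ are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The convex hull of a cell meets the interior exactly when its matroid has no loops or coloops. If such a cell had codimension at least two, then by \ref{M2} it would be a product of at least three polytopes of positive dimension. It would then have a cube as a face. So the relative boundary of a wall lies in the boundary of $\Delta(k,n)$, and its convex hull is an entire hyperplane section. Its matroid has two components $U$ and $[n]\setminus U$, of ranks $p$ and $r$, which gives the stated form. The interiors of the maximal cells are the connected components of the complement of these sections in the interior of $\Delta(k,n)$.

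(2) The condition is necessary by (1). Suppose that it holds for a nonempty subset, and take a closed region that contains the barycenter of the subset. For each hyperplane, the closed half-space containing this region contains the whole subset. Otherwise one element would lie strictly outside it, and another would have to lie strictly inside. So the subset lies in the corresponding cell.

(3) The vertex $B\in N$ is the only one strictly on one side of the hyperplane of $W_B$. So the pyramid is the only maximal cell on that side. By (1), a maximal cell that is not one of the pyramids equals $E\setminus N$.

If $B'\ne B$, then some element of $W_B$ is neither equal nor adjacent to $B'$. When $B\cap B'=\emptyset$, every element of $W_B$ has this property, because $k\ge3$. Otherwise exchange an element of $B\cap B'$ for one outside $B$, chosen outside $B'$ if $B$ and $B'$ are adjacent. Thus the second maximal cell containing $W_B$ is not a pyramid. It equals $E\setminus N$, and so $W_B\cap N=\emptyset$.
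\end{proof}

\subsection{The upper bound}

Given $(C,G)$, call $Y\in\binom Gj$ \emph{separated} if no cell of $\Theta^*$ contains both $C\cup Y$ and $C\cup\bar Y$. Equivalently, $m_Y$ is not $\Theta^*$-cellular.

\begin{theorem}\label{thm:upper}
We have $I^w=\init_wI$ if and only if, for every pair $(C,G)$ with $j\ge2$, no nonzero null design on $G$ is supported on the separated sets. In this case $\Theta^*$ is a matroid subdivision without cubes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:design}, the condition for $(C,G)$ says that the cellular monomials span $R_b$. It is therefore necessary by Proposition~\ref{prop:span}.

Suppose that it holds. For $j=2$ we have $\dim R_b=2$, so at least two of the three monomials are cellular. By Lemma~\ref{lem:slack} and \ref{M1}, $\Theta^*$ is a matroid subdivision. By \eqref{eq:cube} it has no cubes. Lemma~\ref{lem:walls}(2) now shows that $\fn$ is generated by quadratic monomials. These have $j\ge2$, since the edges of $\Delta(k,n)$ are cells. Hence condition (iii) of Proposition~\ref{prop:span} holds.
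\end{proof}

\begin{cor}\label{cor:rank3}
For $k=2$ we have $I^w=\init_wI$ if and only if $-w\in\Dr(2,n)$. For $k=3$ we have $I^w=\init_wI$ if and only if $-w\in\Dr(3,n)$ and no cell of $\Theta^*$ is a cube or, after deleting loops, the graphic matroid $M(K_4)$.
\end{cor}
\begin{proof}
We may assume that $-w\in\Dr(k,n)$. The proof of Theorem~\ref{thm:dressian} shows that for $j=2$ at least two monomials are cellular, and any two span $R_b$. This settles $k=2$.

Let $k=3$. We may assume that there are no cubes, and only $j=3$ and $C=\emptyset$ remain. If $M(K_4)$ is a cell, then by Lemma~\ref{lem:slack} the triangles of $K_4$ and their complements, the stars, are separated. The function that is $1$ on the triangles and $-1$ on the stars is a null design.

Conversely, let $f\ne0$ be a null design supported on the separated triples of $G$. Apply Lemma~\ref{lem:walls} to the subdivision induced on the face $\Delta(3,6)$ given by $G$. Each wall is either some $W_Y$, or $\{Y:|Y\cap U|=1\}$ with $|U|=2$.

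Suppose that a wall of the second kind occurs. Then a separated triple contains $U$ or is disjoint from it. For $i\notin U$ and $i'\in U$, the equation for $D=\{i,i'\}$ gives $f(U\cup\{i\})=0$. As $f(\bar Y)=-f(Y)$, we get $f=0$, a contradiction.

So Lemma~\ref{lem:walls}(3) applies, and $f$ is supported on the triples in $N$ and their complements. Choose $Y\in N$ with $f(Y)\ne0$. Each of the three pairs in $Y$ lies in a second triple of $\supp f$. These three triples are distinct and adjacent to $Y$, so their complements lie in $N\setminus\{Y\}$. Thus $|N|\ge4$. Two triples of $N$ share at most one point, so each of the six points lies in at most two of them. Hence $|N|=4$ and the points correspond to the pairs of triples. This says that the cell $\binom G3\setminus N$ is $M(K_4)$.
\end{proof}

\begin{example}
The conditions with $j\le3$ do not suffice in general. Take the Steiner system $S(5,6,12)$ on $[10]\cup\{\alpha,\beta\}$, and let $k=5$ and $n=10$. Let $N_\alpha$ consist of the 36 sets $Y\subset[10]$ for which $Y\cup\{\alpha\}$ is a block, and define $N_\beta$ likewise. The complement of a block is a block, so $N_\beta$ consists of the complements of the sets in $N_\alpha$. A $4$-set $D\subset[10]$ lies in no member of either family if $D\cup\{\alpha,\beta\}$ is a block, and in one member of each otherwise. So the difference of the two indicator functions is a null design.

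Let $-w$ be the indicator vector of $N_\alpha$. The cell $E\setminus N_\alpha$ contains a complementary pair, so by Lemma~\ref{lem:slack} this null design is supported on separated sets. Hence $I^w\ne\init_wI$.

On the other hand, no two elements of $N_\alpha$ are adjacent, so $-w\in\Dr(5,10)$ and the conditions with $j=2$ hold. On a face $\Delta(3,6)$ the elements of $N_\alpha$ become lines of the affine plane over $\mathbb F_3$. No four such lines are arranged like the triangles of $K_4$. By the last paragraph of the previous proof, the conditions with $j=3$ hold as well.
\end{example}

\subsection{The lower bound}

For $k=2$, and by duality for $k=n-2$, the bound $I_w$ is exact on the whole Dressian \cite[Theorem~3.7]{BCMS}. We treat the remaining cases. Recall that the sets of pairwise non-adjacent elements of $E$ are exactly the sets of non-bases of sparse paving matroids.

\begin{theorem}\label{thm:lower}
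Let $3\le k\le n-3$ and $w\in\Dr(k,n)$. Then $I_w=\init_wI$ if and only if $w\in L+\bR^N_{>0}$ for a set $N\subset E$ of pairwise non-adjacent elements such that $(x_B)_{B\in N}$ is a regular sequence on $R$. Any such set satisfies $|N|\le n$.
\end{theorem}
\begin{proof}
First let $w\in L+\bR^N_{>0}$ for an arbitrary $N$, and put $J=\langle\rho_{E\setminus N}(I)\rangle$. Then $E\setminus N$ is a cell of $\Theta$, so $J\subseteq I_w\subseteq\init_wI$. The ring $S/J$ is a polynomial ring in $|N|$ variables over $R/\langle x_B:B\in N\rangle$. It has the same Hilbert series as $R$ exactly when the $x_B$ form a regular sequence \cite[Corollary~3.2]{Sta}. Therefore
\begin{equation}\label{eq:regular}
J=\init_wI\iff(x_B)_{B\in N}\text{ is a regular sequence on }R .
\end{equation}
This proves that the condition is sufficient.

Now assume that $I_w=\init_wI$. The ideal $I$ is generated by quadrics. For a quadratic multidegree $b$, Proposition~\ref{prop:old} thus gives $(I_w)_b=\{f_\Theta:f\in I_b\}$. Comparing dimensions, the map $f\mapsto f_\Theta$ is injective on $I_b$. By \eqref{eq:cube}, no cell of $\Theta$ is a cube.

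Let $W$ be a wall, with $U,p,q,r,s$ as in Lemma~\ref{lem:walls}(1). Suppose that $p,q\ge2$. Let $G$ consist of four elements of $U$ and a pair $D$ outside $U$. Choose $C$ disjoint from $G$, with $p-2$ elements in $U$ and $r-1$ elements outside $U$. The multidegree of $(C,G)$ lies in $\cone W$. For $Y\supset D$ the set $C\cup Y$ meets $U$ in $p-1$ elements, so it is not in $W$. By \eqref{eq:cellular}, the relation \eqref{eq:plucker} has no cellular term. This contradicts injectivity.

Hence $\min(p,q)=1$, and by symmetry $\min(r,s)=1$. We have $p+r=k\ge3$ and $q+s=n-k\ge3$. After replacing $U$ by its complement if necessary, this forces $q=r=1$. Then $|U|=k$ and $W=W_U$. By Lemma~\ref{lem:walls}(3), $E\setminus N$ is a cell for some set $N$ of pairwise non-adjacent elements, and so $w\in L+\bR^N_{>0}$.

The only maximal cell containing a given $B\in N$ is its pyramid. So a cellular quadratic monomial with $j\ge2$ involves no variable from $N$. Thus $f_\Theta=\rho_{E\setminus N}f$ for all multihomogeneous quadrics $f\in I$, and $I_w=J$. By \eqref{eq:regular} the sequence is regular.

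Finally, every subsequence of a homogeneous regular sequence is regular. So each component of its zero set in $X$ has codimension equal to its length. The variables $x_B$ with $1\in B$ vanish on a copy of $\Gr(k,n-1)$, which has codimension $k$. The others vanish on a copy of $\Gr(k-1,n-1)$, which has codimension $n-k$. Hence $|N|\le k+(n-k)$.
\end{proof}

The tropical Grassmannian $\Trop I_{k,n}$ lies in the Dressian and is pure of dimension $k(n-k)+1$ \cite{SS}. Comparing dimensions gives the following.

\begin{cor}
For $3\le k\le n-3$, the set of $w\in\Dr(k,n)$ with $I_w=\init_wI$ has dimension at most $2n$. If $(k-2)(n-k-2)\ge4$, it contains no maximal cone of $\Trop I_{k,n}$.
\end{cor}

For $(k,n)=(3,6)$ a maximal tropical cone requires $|N|=4$. The possible sets $N$ are then given by the 30 labelings of $M(K_4)$, in agreement with the 30 cones found by computer in \cite[Remark~5.5]{BCMS}.

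The weight $w_B=\max(0,|B\cap U|-p)$, with $p,q,r,s$ positive, splits $\Delta(k,n)$ into two matroid polytopes \cite{HJ}. For $3\le k\le n-3$, the proof above shows that $I_w$ is not exact there unless the split cuts off a single vertex. The new lower bound is exact at all of these weights.

\begin{proposition}\label{prop:splits}
Let $U\subset[n]$, let $\varphi\colon\bR\to\bR$ be convex, and put $w_B=\varphi(|B\cap U|)$. Then $I_{[w]}=\init_wI$.
\end{proposition}
\begin{proof}
We may assume that $U$ is an initial segment of $[n]$. Put $h(B)=|B\cap U|$ and order $E$ componentwise. For each incomparable pair $B,B'$, the ideal $I$ contains a multihomogeneous straightening relation
\[g=x_Bx_{B'}-\sum_ic_ix_{B_i}x_{B'_i}\qquad\text{with }B_i\le B\text{ and }B_i\le B'.\]
The monomials with no incomparable pair of factors form a basis of $R$ \cite[Section~4]{BV}. So these relations form a Gr\"obner basis for a reverse lexicographic order, with leading monomials $x_Bx_{B'}$.

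Say $h(B)\le h(B')$. Then $h(B_i)\ge h(B')$, and $h(B_i)+h(B_i')=h(B)+h(B')$ gives $h(B'_i)\le h(B)$. By convexity there is an affine function $\psi$ that agrees with $\varphi$ at $h(B)$ and $h(B')$, and is at most $\varphi$ outside the open interval between them. The vector $(\varphi-\psi)\circ h\in w+L$ vanishes at $B$ and $B'$, and it is nonnegative on the set $F$ of variables of $g$. Hence $\init_wg$ contains the monomial $x_Bx_{B'}$, and it equals $\rho_\Delta g$ for a cell $\Delta$ of $\subd_wA_F$. In particular $\init_wg\in I_{[w]}$.

The monomial $x_Bx_{B'}$ is still the leading monomial of $\init_wg$. These monomials generate an ideal with the Hilbert function of $I$. So in each degree $I_{[w]}$ has dimension at least that of $\init_wI$, and Theorem~\ref{thm:bounds} gives equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMS} G. Balla, D. Corey, I. Makhlin and V. Schleis, \emph{Regular subdivisions, bounds on initial ideals, and categorical limits}, arXiv:2411.12819.

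\bibitem{BJT} T. Bogart, A. N. Jensen and R. R. Thomas, \emph{The circuit ideal of a vector configuration}, J. Algebra 309 (2007), 518--542.

\bibitem{BR} M. Brun and T. R\"omer, \emph{Subdivisions of toric complexes}, J. Algebraic Combin. 21 (2005), 423--448.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CCFL} R. Chiriv\`i, M. Costa Cesari, X. Fang and P. Littelmann, \emph{Higher rank Gelfand--Kapranov--Zelevinsky fans}, arXiv:2604.20250.

\bibitem{Cor} D. Corey, \emph{Initial degenerations of Grassmannians}, Selecta Math. (N.S.) 27 (2021), Paper No.~57.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{DFS} A. Dickenstein, E. M. Feichtner and B. Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.

\bibitem{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

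\bibitem{FS} E. M. Feichtner and B. Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. 62 (2005), 437--468.

\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson and V. V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987), 301--316.

\bibitem{Got} D. H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem{HJ} S. Herrmann and M. Joswig, \emph{Splitting polytopes}, M\"unster J. Math. 1 (2008), 109--141.

\bibitem{Hil} D. Hilbert, \emph{Ueber die vollen Invariantensysteme}, Math. Ann. 42 (1893), 313--373.

\bibitem{JS} M. Joswig and B. Schr\"oter, \emph{Matroids from hypersimplex splits}, J. Combin. Theory Ser. A 151 (2017), 254--284.

\bibitem{KSZ} M. M. Kapranov, B. Sturmfels and A. V. Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. 67 (1992), 189--218.

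\bibitem{Oxl} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{Spe} D. E. Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008), 1527--1558.

\bibitem{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004), 389--411.

\bibitem{Sta} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{Zhu} C.-G. Zhu, \emph{Degenerations of toric ideals and toric varieties}, J. Math. Anal. Appl. 386 (2012), 613--618.

\end{thebibliography}

\end{document}
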